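# A Short Proof of the Maxmin Theorem for the Private Supply of a Public Good

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal sells a public good through a dominant-strategy mechanism and knows only the mean of each agent's value. Zhang (2022) found a maxmin mechanism and a worst-case distribution for two agents by solving six cases separately. We derive all six from one fact: the map from a provision rule to its ex post revenue has an explicit positive inverse. The same proof solves the problem for any number of agents and any means.

## 1 Introduction

How much revenue can the seller of a public good secure if she knows each agent's mean value and nothing else about the distribution? Zhang (2022) answers this question for two agents. The main result there (Theorems 1–6) splits the pairs of means into two symmetric cases and four asymmetric areas, and gives a saddle point for each. The mechanisms come from differential equations solved region by region, and the distributions from a partial integral equation. Showing that the parameters exist takes fourteen auxiliary claims.

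We replace this with a single argument. Let $S(v)$ be the sum of the values. Suppose the principal posts a price $p_i$ to each agent and supplies the good only if all accept. Her revenue is then $S(p)$ times the provision rule. So posted-price rules are eigenfunctions of the revenue operator, and the operator is inverted by integrating against a measure that gives mass $1/S(p)$ to each orthant $\{v\ge p\}$.

This inversion serves both players. The inverse is an integral against a positive measure, so the principal can implement a revenue of the form $\max(\text{affine function},0)$. Nature can restrict the same measure to a half-space, and then no mechanism earns more than the normalizing constant. One convex minimization selects a half-space at which the two bounds meet. Zhang's six cases are the positions that its boundary line can take in the unit square.

Section 2 reviews earlier work, and Sections 3 and 4 give the model and the inversion formula. Section 5 states the general solution. Sections 6 and 7 deduce Zhang's theorems, including the explicit formulas and the boundaries between areas. Section 8 discusses more agents and Section 9 concludes. Appendix A computes the two-agent formulas, and Appendix B contains the proofs.

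## 2 Literature Review

The closest work is Zhang (2022), which studies a robust version of the problem of Güth and Hellwig (1986). The model, the two-agent solution, the saddle-point approach and the idea of making revenue affine on nature's support all come from that paper. It also solves a symmetric $N$-agent case with high means, and leaves the general case open. Our measure was suggested by the densities found there. We use none of that paper's results, and we know of no other proof of its main theorem. Zhang (2021) applies the same method to bilateral trade.

Carrasco et al. (2018) solve the one-buyer problem. With one buyer, our measure is the equal-revenue measure, and our inverse is the familiar formula recovering an allocation from its payments. With several agents, the measure is an infinite-mass relative of the multivariate Pareto law of Mardia (1962).

Representing a point as the barycenter of a half-space is a known idea from the theory of lift zonoids. See Koshevoy and Mosler (1997), Kulik and Tymoshkevych (2012), and Gilboa, Haim-Kislev and Slomka (2022). Lemma 2 is a variant with an infinite measure and sign constraints, and we prove it directly.

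Brooks and Du (2023) and Kambhampati (2026) study public goods under other notions of robustness.

## 3 Model

There are $N\ge2$ agents, with value profile $v\in V=[0,1]^N$. Write $\mathbf 1=(1,\dots,1)$ and $S(v)=\sum_iv_i$. Inequalities between vectors and the minimum $\wedge$ are coordinatewise, and $x^+=\max(x,0)$.

A mechanism consists of Borel functions $q:V\to[0,1]$ and $t:V\to\mathbb R^N$, giving the provision probability and the payments. It must be dominant-strategy incentive compatible and ex post individually rational:
$$v_iq(v)-t_i(v)\ge v_iq(v_i',v_{-i})-t_i(v_i',v_{-i}),\qquad v_iq(v)-t_i(v)\ge0\qquad\text{for all } i,v,v_i'.$$

Let $\Pi(m)$ be the set of distributions on $V$ with mean vector $m$, and let $U((q,t),\pi)=\int\sum_it_i\,d\pi$. A mechanism $(q^*,t^*)$ and a distribution $\pi^*\in\Pi(m)$ form a *Nash equilibrium with revenue guarantee $c$* if
$$U((q,t),\pi^*)\le c\le U((q^*,t^*),\pi)$$
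for every mechanism $(q,t)$ and every $\pi\in\Pi(m)$. Then $(q^*,t^*)$ maximizes worst-case revenue, and $\pi^*$ is a worst case for it. If $m=0$, no mechanism earns more than zero, so we assume $m\ne0$.

## 4 Preliminary Analysis

Define the revenue operator
$$Tq(v)=\sum_i\Big[v_iq(v)-\int_0^{v_i}q(s,v_{-i})\,ds\Big].\tag{1}$$

**Proposition 1** (Myerson, 1981). *Every mechanism satisfies $\sum_it_i\le Tq$. Conversely, a nondecreasing Borel $q:V\to[0,1]$ becomes a mechanism when $t_i$ is the $i$th bracket in (1).*

Payments in all our constructions are given by these brackets.

Let $\nu$ be the measure on $(0,\infty)^N$ with density $N!/S(z)^{N+1}$. Integrating one coordinate at a time gives
$$\nu\{z\ge p\}=1/S(p)\qquad(p\ge0,\ p\neq0).\tag{2}$$
Let $\mathcal B$ be the space of bounded Borel functions on $V$ that vanish near the origin. For $f\in\mathcal B$ put
$$Kf(v)=\int f(v\wedge z)\,d\nu(z).$$

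**Lemma 1** (Inversion). *$T$ and $K$ map $\mathcal B$ to itself and are inverse to each other.*

Let $\rho$ be the image of $\nu$ under $z\mapsto\mathbf 1\wedge z$, so that $Kf(\mathbf 1)=\int f\,d\rho$. It satisfies (2) for $p\in V\setminus\{0\}$. On a face of $V$ where $k$ coordinates are below $1$ and the others equal $1$, it has density $k!/S^{k+1}$. In particular, it has an atom of mass $1/N$ at $\mathbf 1$.

## 5 General Case

### 5.1 Any number of agents

Every $\pi\in\Pi(m)$ is carried by the face $F=\{v\in V:v_i=1\text{ whenever }m_i=1\}$. If all means are below $1$, then $F=V$.

Call an affine function $\ell(v)=\lambda\cdot v+\mu$ *admissible* if $\lambda\ge0$, $\ell(\mathbf 1)>0$, and the set
$$H=\{v\in F:\ell(v)\ge0\}$$
does not contain the origin. Then $0<\rho(H)<\infty$, and we put
$$c=\frac1{\rho(H)},\qquad M=c\int_Hv\,d\rho .$$
Say that $\ell$ *fits* $m$ if it is admissible and $M_i\ge m_i$ for all $i$, with equality whenever $\lambda_i>0$. In that case
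$$\ell(m)=\ell(M)=c\int_H\ell\,d\rho>0.\tag{3}$$

Given a fitting $\ell$, define the following pair.

**Maxmin Mechanism.** The provision rule is $q^*=K(\ell1_H)\big/\int_H\ell\,d\rho$.

**Worst-Case Distribution.** Let $X$ have law $c\rho|_H$. Choose caps $\bar v_i\in[0,1]$ with $E[X_i\wedge\bar v_i]=m_i$, taking $\bar v_i=1$ when $M_i=m_i$. They exist by the intermediate value theorem. Let $\pi^*$ be the law of $X\wedge\bar v$.

**Lemma 2.** *For every $m\ne0$, some $\ell$ fits $m$. For $m\in[0,1)^N\setminus\{0\}$, exactly one fitting $\ell$ has $\ell(m)=1$, and it depends continuously on $m$.*

**Theorem 1.** *If $\ell$ fits $m$, this mechanism and this distribution form a Nash equilibrium with revenue guarantee $c=1/\rho(H)$.*

The identity $TK=\mathrm{id}$ gives the principal's half of the theorem, and $KT=\mathrm{id}$ gives nature's half. The caps only affect agents whose reports the mechanism ignores.

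### 5.2 Two agents

Let $N=2$ and $F=V$. The distribution $c\rho|_H$ has three parts:

- density $2c/(v_1+v_2)^3$ on $H\cap[0,1)^2$;
- density $c/(v_1+v_2)^2$ along the edges $v_1=1$ and $v_2=1$, within $H$;
- an atom $c/2$ at $(1,1)$.

The line $\ell=0$ meets the square in a segment $AB$, labelled so that $A_1\le B_1$ and $A_2\ge B_2$. Put
$$\alpha=S(A),\quad\beta=S(B),\quad\delta=B_1-A_1,\quad\delta'=A_2-B_2,$$
$$\Lambda(\alpha,\beta)=\int_0^1\frac{\tau\,d\tau}{((1-\tau)\alpha+\tau\beta)^2}=\frac{\ln(\beta/\alpha)-1+\alpha/\beta}{(\beta-\alpha)^2},\qquad\Lambda(\alpha,\alpha)=\frac1{2\alpha^2}.$$
If both slopes $\lambda_i$ are positive, let $\sigma_i(x)$ be the value of $S$ at the point of the line whose $i$th coordinate is $x$. This is an affine function of $x$, with slope $\sigma_i'=1-\lambda_i/\lambda_j$ for $j\ne i$.

**Proposition 2.** *For every admissible $\ell$,*
$$c=\frac{\alpha\beta}{A_2+B_1},\qquad
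\begin{aligned}
M_1/c&=\delta A_1/(\alpha\beta)+\delta^2\Lambda(\alpha,\beta)+B_1/\beta-\ln B_1,\\
M_2/c&=\delta'B_2/(\alpha\beta)+\delta'^2\Lambda(\beta,\alpha)+A_2/\alpha-\ln A_2.
\end{aligned}\tag{4}$$
*The function $K\ell^+$ vanishes off $H$. On $H$, if $\lambda_1,\lambda_2$ are positive and distinct, it is proportional to*
$$\ln\frac{\sigma_1(v_1\wedge B_1)}{\sigma_2(v_2\wedge A_2)}+\sigma_1'\ln^+\frac{v_1}{B_1}-\sigma_2'\ln^+\frac{v_2}{A_2}.\tag{5}$$
*If $\lambda_1=\lambda_2$, it is proportional to*
$$\frac{(v_1\wedge B_1)+(v_2\wedge A_2)-\alpha}{\alpha}+\ln^+\frac{v_1}{B_1}+\ln^+\frac{v_2}{A_2}.\tag{6}$$
*If $\lambda_2=0$, it is proportional to $\ln(v_1/B_1)$.*

The rest of the two-agent solution consists of locating $A$ and $B$. We use Zhang's names for the parameters. In each case below, $H$ is the part of the square on or above the line $AB$ (to its right, if the line is vertical). Each formula for $q^*$ applies on $H$, and $q^*=0$ elsewhere. Except in Area (IV), $\pi^*=c\rho|_H$.

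## 6 Symmetric Case

Let $m_1=m_2=m\in(0,1)$. We write $W_{-1}$ for the lower branch of the Lambert function.

### 6.1 Case (I): Low expectations ($m<3/4$)

Take $A=(0,r_1)$ and $B=(r_1,0)$, where $r_1\in(0,1)$ solves $r_1(3-2\ln r_1)/4=m$. Then
$$q^*=\frac1{1-2\ln r_1}\Big[\frac{(v_1\wedge r_1)+(v_2\wedge r_1)-r_1}{r_1}+\ln^+\frac{v_1}{r_1}+\ln^+\frac{v_2}{r_1}\Big],$$
$$c=\frac{r_1}2=\frac12\exp\Big(W_{-1}(-2me^{-3/2})+\frac32\Big).$$

### 6.2 Case (II): High expectations ($m\ge3/4$)

Take $A=(r_2,1)$ and $B=(1,r_2)$, where $r_2=1-2\sqrt{1-m}$. Then
$$q^*=\frac{v_1+v_2-1-r_2}{1-r_2},\qquad c=\frac{(1+r_2)^2}2=2\big(2-m-2\sqrt{1-m}\big).$$

**Theorem 2** (Zhang's Theorems 1 and 2). *In each case, $q^*$ and $\pi^*$ form a Nash equilibrium with revenue guarantee $c$.*

## 7 Asymmetric Case

Let $m_1>m_2$, and assume $m_1<1$ until Section 7.5. Three curves separate the areas. For $0<r<1$, each is the barycenter $M$ given by (4) for a family of segments.

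| Boundary | $A$, $B$ | $M_1$ | $M_2$ |
|---|---|---|---|
| (I) | $(0,1)$, $(r,0)$ | $\frac r{1+r}\Big(\frac{(2r-1)\ln r}{(1-r)^2}+\frac1{1-r}\Big)$ | $\frac r{1+r}\Big(\frac{-\ln r}{(1-r)^2}-\frac r{1-r}\Big)$ |
| (II) | $(r,1)$, $(1,0)$ | $\frac{1+r^2}{2r}-\frac{(1+r)(1-r)^2\ln(1+r)}{2r^2}$ | $\frac{(1+r)\ln(1+r)}{2r^2}-\frac{1-r}{2r}$ |
| (III) | $(r,1)$, $(r,0)$ | $r(1-\ln r)$ | $r\ln\frac{1+r}r$ |

**Lemma 3.** *These curves are the graphs of functions $b_I$, $b_{II}$, $b_{III}$ on $(0,\frac34)$, $(\frac34,1)$, $(0,1)$ respectively.*

Zhang's areas are:

- Area (I), where $m_1<3/4$ and $m_2>b_I(m_1)$;
- Area (II), where $m_1>3/4$ and $m_2\ge b_{II}(m_1)$;
- Area (IV), where $m_2\le b_{III}(m_1)$;
- Area (III), consisting of the remaining pairs.

### 7.1 Area (I): Close and low expectations

Take $A=(0,s_2)$ and $B=(s_1,0)$ with $0<s_1<s_2<1$. Then $c=s_1s_2/(s_1+s_2)$. For $\{i,j\}=\{1,2\}$, the parameters solve
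$$m_i=c\Big[\frac{s_i^2}{(s_i-s_j)^2}\ln\frac{s_i}{s_j}-\ln s_i+\frac{s_j}{s_j-s_i}\Big].$$
With $\sigma_i(x)=s_j+(1-s_j/s_i)x$,
$$q^*=\frac{\ln\frac{\sigma_1(v_1\wedge s_1)}{\sigma_2(v_2\wedge s_2)}+\big(1-\frac{s_2}{s_1}\big)\ln^+\frac{v_1}{s_1}-\big(1-\frac{s_1}{s_2}\big)\ln^+\frac{v_2}{s_2}}{\frac{s_2}{s_1}\ln s_1-\frac{s_1}{s_2}\ln s_2}.$$

### 7.2 Area (II): Close and high expectations

Take $A=(t_1,1)$ and $B=(1,t_2)$, for numbers $0\le t_2<t_1<1$. Then $c=(1+t_1)(1+t_2)/2$. The parameters solve
$$m_i=\frac{c(1-t_i)^2}{(t_i-t_j)^2}\ln\frac{1+t_j}{1+t_i}+\frac{(1-t_1t_2)(1-t_i)}{2(t_i-t_j)}+\frac{1+t_i}2.$$
With $\sigma_i(x)=x+1-\frac{1-t_j}{1-t_i}(x-t_i)$,
$$q^*=\ln\frac{\sigma_1(v_1)}{\sigma_2(v_2)}\Big/\ln\frac{1+t_2}{1+t_1}.$$

### 7.3 Area (III): Moderately distant expectations

Take $A=(u_2,1)$ and $B=(u_1,0)$ with $0\le u_2<u_1<1$. Then $\delta=u_1-u_2$ and $c=u_1(1+u_2)/(1+u_1)$. The parameters solve
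$$m_1=c\Big[\frac{\delta^2}{(1-\delta)^2}\ln\frac{u_1}{1+u_2}-\ln u_1+1+\frac{\delta}{(1+u_2)(1-\delta)}\Big],$$
$$m_2=c\Big[\frac1{(1-\delta)^2}\ln\frac{1+u_2}{u_1}-\frac\delta{(1+u_2)(1-\delta)}\Big].$$
With $\sigma_1(x)=x+(u_1-x)/\delta$ and $\sigma_2(x)=u_1+(1-\delta)x$,
$$q^*=\frac{\ln\frac{\sigma_1(v_1\wedge u_1)}{\sigma_2(v_2)}+\big(1-\frac1\delta\big)\ln^+\frac{v_1}{u_1}}{\frac1\delta\ln u_1-\ln(1+u_2)}.$$

### 7.4 Area (IV): Distant expectations

Take $A=(w_1,1)$, $B=(w_1,0)$ and caps $\bar v=(1,w_2)$, where $w_1\in(0,1)$ and $w_2\in[0,1]$ solve
$$m_1=w_1(1-\ln w_1),\qquad m_2=w_1\ln(1+w_2/w_1).$$
Then
$$q^*=1-\frac{\ln v_1}{\ln w_1},\qquad c=w_1=\exp\big(W_{-1}(-m_1/e)+1\big).$$
Here $\pi^*$ is carried by $[w_1,1]\times[0,w_2]$. It has density $2c/S^3$ inside, density $c/S^2$ along the edges $v_1=1$ and $v_2=w_2$, and an atom $c/(1+w_2)$ at $(1,w_2)$.

**Lemma 4.** *Let $0\le m_2<m_1<1$, and let $\ell$ fit $m$. Then $\lambda_1>\lambda_2$. Moreover, $m$ lies in Area (I) iff $\ell(0,1)>0$, in Area (II) iff $\ell(1,0)\le0$, and in Area (IV) iff $\lambda_2=0$.*

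**Theorem 3** (Zhang's Lemmas 2–5 and Theorems 3–6). *In each area, the equations have exactly one solution in the stated range. The resulting $q^*$ and $\pi^*$ form a Nash equilibrium with revenue guarantee $c$.*

### 7.5 A mean equal to one

When $m_1=1$, Zhang's provision rules involve division by zero and must be read as limits. Theorem 1 gives these limits directly. Boundaries (II) and (III) both end at $(1,\ln2)$. For $m_2<1$ we have $F=\{v_1=1\}$ and $\rho(F\cap\{v_2\ge y\})=1/(1+y)$.

- **$\ln2\le m_2<1$.** Take $\ell=v_2-t_2$ with $t_2\in[0,1)$. Then $c=1+t_2$ and $M_2=t_2+(1+t_2)\ln\frac2{1+t_2}$. This increases from $\ln2$ to $1$, so one value of $t_2$ fits. On $H$, $q^*=\ln\frac{1+v_2}{1+t_2}\big/\ln\frac2{1+t_2}$. This is Area (II) with $t_1=1$.
- **$m_2\le\ln2$.** The function $\ell\equiv1$ fits. It gives $q^*=1_F$, $c=1$ and the cap $w_2=e^{m_2}-1$. This is Area (IV) with $w_1=1$.
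- **$m_2=1$.** Now $F=\{\mathbf 1\}$, and $\ell\equiv1$ gives $q^*=1_F$ and $c=2$. This is Case (II) with $r_2=1$.

**Remark.** We have corrected two misprints in Zhang (2022). Boundary (II) is printed there with $1-r^2$ in place of $(1-r)^2$, although that paper's mean equation at $t_2=0$ gives the latter. The Lambert expression in its Theorem 6 has $w_1$ in place of $m_1$, although its proof gives the guarantee $w_1$, as here.

## 8 Discussions

Lemma 2 and Theorem 1 settle the $N$-agent problem for all means. The special case in Section 7.1 of Zhang (2022) follows quickly.

Let $\ell=S-\theta$ with $N-1\le\theta<N$, and let $g=(S^{N-1}-\theta^{N-1})^+$. Since $S-v_i\le\theta$, formula (1) gives $Tg=(N-1)\theta^{N-1}\ell^+$. By Lemma 1,
$$q^*=\frac{g}{g(\mathbf 1)},\qquad\int\ell^+d\rho=\frac{(N/\theta)^{N-1}-1}{N-1}.$$
Differentiating in $\theta$ gives $c=\theta^N/N^{N-1}$, and then
$$M_i=\frac{\theta(N^N-\theta^{N-1})}{(N-1)N^N}.$$
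This covers every common mean in $[1-(N-1)^{N-1}/N^N,\,1)$.

## 9 Concluding Remarks

The maxmin problem reduces to inverting the revenue operator and finding one half-space. Neither step depends on the number of agents, and cases arise only when the answer is written in coordinates. We have not treated Zhang's supplementary results on deterministic mechanisms and excludable goods.

## Appendix A: Characterization for Two Agents

**Proof of Proposition 2.** *Mass and means.* For $x\in[A_1,1]$, let $h(x)$ be the least $y$ with $(x,y)\in H$. Integrating out $v_2$ shows that, under $\rho|_H$, the coordinate $v_1$ has density $(x+h(x))^{-2}$ on $[A_1,1)$.

If $\delta>0$, then on $[A_1,B_1]$ the function $x+h(x)$ is affine and runs from $\alpha$ to $\beta$. Hence
$$\rho(H\cap\{v_1<x\})=\frac{x-A_1}{\alpha\,(x+h(x))}\qquad(A_1\le x\le B_1).\tag{7}$$
So $H\cap\{v_1<B_1\}$ has mass $\delta/(\alpha\beta)$. Substituting $x=A_1+\tau\delta$ shows that $v_1$ integrates over it to $\delta A_1/(\alpha\beta)+\delta^2\Lambda(\alpha,\beta)$. Both statements are trivial if $\delta=0$.

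The rest of $H$ is the orthant $\{v\ge B\}$, of mass $1/\beta$. Since $B_1=1$ or $B_2=0$, the integral of $v_1$ over it is
$$\frac{B_1}\beta+\int_{B_1}^1\frac{dx}{x+B_2}=\frac{B_1}\beta-\ln B_1.$$
Adding the two pieces gives $c$ and $M_1$. Exchanging the agents gives $M_2$.

*Provision rule.* The function $K\ell^+$ is continuous and vanishes where $\ell\le0$. In the interior of $H$, differentiation under the integral and (2) give
$$\partial_1K\ell^+(v)=\lambda_1\,\nu\{z_1>v_1,\ z_2>h(v_1)\}=\frac{\lambda_1}{v_1+h(v_1)}.$$
This equals $\lambda_1/\sigma_1(v_1)$ for $v_1<B_1$, and $\lambda_1/v_1$ for $v_1>B_1$. The derivative in $v_2$ is symmetric.

The following have these same derivatives, each in its own case:

- expression (5) multiplied by $\lambda_1\lambda_2/(\lambda_2-\lambda_1)$;
- expression (6) multiplied by $\lambda_1$;
- the function $\lambda_1\ln(v_1/B_1)$.

Each is continuous and vanishes on $AB$, so it equals $K\ell^+$ on the convex set $H$. ∎

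## Appendix B: Proofs

### B.1 Proof of Proposition 1

Fix $v_{-i}$, and let $u(s)=sq(s,v_{-i})-t_i(s,v_{-i})$. Incentive compatibility says that $q(s,v_{-i})$ is a subgradient of $u$ at each $s$. This holds iff $q(\cdot,v_{-i})$ is nondecreasing and $u(v_i)=u(0)+\int_0^{v_i}q(s,v_{-i})\,ds$. Individual rationality then says that $u(0)\ge0$. ∎

### B.2 Proof of Lemma 1

Fix $\varepsilon\in(0,1)$. Let $V_\varepsilon=V\setminus[0,\varepsilon)^N$, and consider the bounded Borel functions that vanish off $V_\varepsilon$. By (2), the set $\{z:\max_iz_i\ge\varepsilon\}$ has finite $\nu$-measure. So $T$ and $K$ are linear maps of this space to itself, and by dominated convergence they preserve bounded pointwise limits.

For $p\in V_\varepsilon$, let $e_p$ be the indicator of $\{v\ge p\}$. By (1) and (2),
$$Te_p=S(p)\,e_p,\qquad Ke_p=e_p/S(p).$$
Thus the functions $f$ with $TKf=KTf=f$ form a vector space that contains every $e_p$ and is closed under bounded pointwise limits.

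The orthants $\{v\ge p\}$ with $p\in V_\varepsilon$ are closed under intersection and generate the Borel sets of $V_\varepsilon$. Also $V_\varepsilon$ is a union of $N$ of them, so the space contains $1_{V_\varepsilon}$ by inclusion–exclusion. By the monotone class theorem (Williams, 1991, §3.14), it contains every bounded Borel function on $V_\varepsilon$. ∎

### B.3 Proof of Lemma 2

For $a\ge0$ with $a_i=0$ whenever $m_i=1$, put
$$\ell_a(v)=1+a\cdot(v-m),\qquad J_m(a)=\int_F\ell_a^+\,d\rho.$$

*Existence.* First, $J_m(a)<\infty$ iff $\ell_a$ is admissible. If $F\ne V$, both always hold, since $\rho(F)\le1$. If $F=V$, admissibility means $\ell_a(0)<0$, which makes $J_m(a)$ finite and holds for some $a$ because $m\neq0$. If instead $\ell_a(0)\ge0$, then $\ell_a$ dominates a positive multiple of some $v_i$, and $\int v_i\,d\rho=\int_0^1ds/s=\infty$.

The function $J_m$ is convex, and it is lower semicontinuous by Fatou's lemma. The atom at $\mathbf 1$ gives
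$$J_m(a)\ge\frac{1+a\cdot(\mathbf 1-m)}N.\tag{8}$$
Hence $J_m$ has a minimizer, at which it is finite.

Where $J_m$ is finite, we may differentiate under the integral. Indeed, for nearby $a$ the integrands vanish off a common set of finite measure. Moreover $\{\ell_a=0\}$ is $\rho$-null, because $\ell_a(\mathbf 1)>0$ and $\rho$ is a sum of absolutely continuous measures on faces containing $\mathbf 1$. We obtain
$$\partial_iJ_m(a)=\int_H(v_i-m_i)\,d\rho=\frac{M_i-m_i}c.$$
By convexity, $a$ is a minimizer iff these derivatives are nonnegative and vanish whenever $a_i>0$. If $m_i=1$, then $M_i=m_i$ automatically. So $a$ is a minimizer iff $\ell_a$ fits $m$.

*Uniqueness.* Let $F=V$. A fitting function with $\ell(m)=1$ is some $\ell_a$, so $a$ is a minimizer. If $a$ and $a'$ are both minimizers, equality holds in the convexity inequality at their midpoint. This forces $\ell_a\ell_{a'}\ge0$ almost everywhere, and hence throughout the interior of $V$.

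Since $\ell_a$ changes sign in the interior, $\ell_{a'}$ vanishes on its zero hyperplane. The two functions are therefore proportional, and they agree at $m$. So $a=a'$.

*Continuity.* Let $m^n\to m$ in $[0,1)^N\setminus\{0\}$, with minimizers $a^n$ and $a$. Since $\ell_a(0)<0$, dominated convergence gives
$$J_{m^n}(a^n)\le J_{m^n}(a)\to J_m(a).$$
By (8), the sequence $a^n$ is bounded. By Fatou's lemma, each of its limit points minimizes $J_m$, and so equals $a$. ∎

### B.4 Proof of Theorem 1

Scale $\ell$ so that $\int_H\ell\,d\rho=1$. Then $\ell(m)=c$ by (3). Note that $H$ is an upper set in $V$.

(i) *The mechanism guarantees $c$.* The function $f=\ell1_H\in\mathcal B$ is nonnegative and nondecreasing. Hence so is $q^*=Kf$, and $q^*\le q^*(\mathbf 1)=1$. By Proposition 1 it defines a mechanism. By Lemma 1 its revenue is $Tq^*=f$, which is at least $\ell$ on $F$. So for every $\pi\in\Pi(m)$,
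$$U((q^*,t^*),\pi)\ge\int\ell\,d\pi=\ell(m)=c.$$

(ii) *No mechanism earns more than $c$ against $\pi^*$.* By the choice of caps, $\pi^*\in\Pi(m)$. If $\bar v_i<1$, then $M_i>m_i$, so $\lambda_i=0$ and $m_i<1$. Membership in $H$ does not depend on such a coordinate. Thus $v\in H$ iff $v\wedge\bar v\in H$.

Given a mechanism $(q,t)$, put $\tilde q=q1_H\in\mathcal B$. On $H$ we have $\sum_it_i\le Tq\le T\tilde q$, because $\tilde q\le q$ with equality on $H$. Off $H$ we have $T\tilde q=0$, because $H$ is an upper set. Therefore
$$U((q,t),\pi^*)\le c\int_VT\tilde q(v\wedge\bar v)\,d\rho(v)=c\,KT\tilde q(\bar v)=c\,\tilde q(\bar v)\le c.\qquad∎$$

### B.5 Proof of Theorem 2

By (4), the segment in Case (I) has $M_1=M_2=r_1(3-2\ln r_1)/4$. This increases through $(0,\frac34)$ as $r_1$ runs over $(0,1)$. The segment in Case (II) has $M_1=M_2=1-(1-r_2)^2/4$. This increases through $[\frac34,1)$ as $r_2$ runs over $[0,1)$.

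So the stated segment fits, and Theorem 1 applies. Formula (4) gives $c$. Formula (6), normalized by $q^*(\mathbf 1)=1$, gives $q^*$. ∎

### B.6 Proof of Lemma 3

We show that $M_1$ increases strictly with $r$ through the stated interval.

For Boundary (III), $M_1=r(1-\ln r)$ has derivative $-\ln r>0$ and limits $0$ and $1$.

For Boundary (II), (7) gives
$$M_1=1-\frac{1-r}2\int_0^1\frac{(x-r)^+}{1-rx}\,dx.$$
Both $1-r$ and the integrand decrease in $r$. The limits of $M_1$ are $\frac34$ and $1$.

For Boundary (I), put $D=1-\tau+r\tau\in[r,1]$ and $I(r)=\int_0^1\tau r^2D^{-2}\,d\tau$. By (4), $M_1=\frac r{1+r}(I+1-\ln r)$, with limits $0$ and $\frac34$. Since $D\le1$,
$$I\ge\frac{r^2}2,\qquad I'=\int_0^1\frac{2r\tau(1-\tau)}{D^3}\,d\tau\ge\frac r3.$$
Using $-\ln r\ge1-r$, we get
$$(1+r)^2\frac{dM_1}{dr}=I-\ln r-r+r(1+r)I'\ge(1-r)^2+\frac{r^2(2r-1)}6.$$
This is positive for $r\ge\frac12$, and it exceeds $\frac14-\frac1{24}$ for $r<\frac12$. ∎

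### B.7 Proof of Lemma 4

Fix $m_1$ and let $m_2$ run over $[0,m_1]$. By Lemma 2, the normalized fitting function $\ell$ moves continuously. We track its signs.

*The lower end.* A function with $\lambda_2=0$ fits iff its threshold $r$ satisfies $r(1-\ln r)=m_1$ and $m_2\le b_{III}(m_1)$. By uniqueness, this proves the claim about Area (IV). In particular, at $m_2=0$ we have $\lambda_1>\lambda_2$ and $\ell(0,1)<0<\ell(1,0)$.

*The upper end.* At $m_2=m_1$, the fitting segment is the one found in B.5. So $\ell(0,1)=\ell(1,0)$ has the sign of $\frac34-m_1$.

*In between.* If $\lambda_1=\lambda_2$, both slopes are positive and $m=M$ is symmetric. By continuity, then, $\lambda_1>\lambda_2$ for all $m_2<m_1$.

For such $m_2$, suppose $\ell(0,1)=0$. Then $\lambda_2>0$, the segment joins $(0,1)$ to some $(r,0)$ with $0<r<1$, and $m=M$ lies on Boundary (I). Likewise, if $\ell(1,0)=0$, then $\lambda_2>0$, the segment joins some $(r,1)$ to $(1,0)$, and $m$ lies on Boundary (II). Lemma 3 and the intermediate value theorem now determine the signs for $m_2<m_1$:

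- If $m_1<\frac34$, then $\ell(1,0)$ stays positive. The value $\ell(0,1)$ passes from negative to positive, vanishing only at $m_2=b_I(m_1)$.
- If $m_1>\frac34$, then $\ell(0,1)$ stays negative. The value $\ell(1,0)$ passes from positive to negative, vanishing only at $m_2=b_{II}(m_1)$.
- If $m_1=\frac34$, neither vanishes, so $\ell(0,1)<0<\ell(1,0)$ throughout. ∎

### B.8 Proof of Theorem 3

Let $\ell$ fit $m$. We have $\ell(0,0)<0<\ell(1,1)$, and Lemma 4 gives $\lambda_1>\lambda_2$ and the signs at the other two corners. Hence in each area the segment $AB$ has the form stated in Section 7.

In Areas (I)–(III) both slopes are positive, so fitting means $M=m$. Substituting $A$ and $B$ into (4) gives the stated value of $c$ and the stated equations. They therefore have a solution. Any solution describes a fitting line, so it is unique by Lemma 2. Formula (5), normalized by $q^*(\mathbf 1)=1$, gives the stated provision rule.

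In Area (IV), (4) gives $c=w_1$ and $m_1=M_1=w_1(1-\ln w_1)$, which determines $w_1$. By (2), $\Pr(X_2\ge y)=w_1/(w_1+y)$ for $y\in[0,1]$. So the cap is the unique solution of $m_2=w_1\ln(1+w_2/w_1)$. The distribution $\pi^*$ is the image of $c\nu|_{\{z_1\ge w_1\}}$ under $z\mapsto z\wedge(1,w_2)$, which has the stated densities. The last case of Proposition 2 gives $q^*$.

In all four areas, Theorem 1 gives the equilibrium and the guarantee. ∎
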